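\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\BK}{\operatorname{BK}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathrm e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of finite Ricci mass]{A short proof of the top Yau--Yang conjecture for positively curved K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 53C55; Secondary 32Q10, 32U05, 32A25}
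\keywords{Cohn--Vossen inequality, bisectional curvature, Ricci form, multiplicity estimate}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datar, Pingali and Seshadri that a complete non-compact K\"ahler manifold of positive sectional, or bisectional, curvature has finite top Ricci mass. It suffices that the bisectional curvature be nonnegative everywhere and positive at one point. The proof bounds the vanishing order of square-integrable pluri-anticanonical sections and counts dimensions. It uses no Monge--Amp\`ere equation, heat flow or Bedford--Taylor theory.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cohn--Vossen \cite{CV}, a complete non-compact surface of positive Gaussian curvature has total curvature at most $2\pi$. Yau \cite{Yau} asked for analogues in higher dimensions, and Yang \cite{Yang} proposed a K\"ahler version involving wedge powers of the Ricci form. In top degree it predicts that
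\[
        \int_X\Ric_\omega^n<\infty
\]
for every complete non-compact K\"ahler manifold $(X^n,\omega)$ with nonnegative holomorphic bisectional curvature. Liu \cite{GL} confirmed this under maximal volume growth. Positivity of the Ricci curvature alone is not enough, by an example of Liu and Zhu \cite{LZ}.

Datar, Pingali and Seshadri proved finiteness with no assumption on volume growth. They treated K\"ahler surfaces of positive sectional curvature in \cite{DPS1}. In \cite{DPS2} they treated all dimensions, assuming either positive sectional curvature, or positive bisectional curvature together with a smooth strictly plurisubharmonic (psh) exhaustion of bounded gradient. The exhaustion was removed in \cite{DPS3}. Their argument has two parts. First, a complex Monge--Amp\`ere equation is solved on $X$, with a global gradient estimate, to obtain a Lipschitz psh weight of finite mass. Second, this mass is compared with the Ricci mass by heat-flow smoothing and an induction on mixed Bedford--Taylor products. The purpose of this note is to give a proof that needs neither part.

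\begin{theorem}\label{thm:main}
Let $(X^n,\omega)$ be a complete, connected, non-compact K\"ahler manifold whose holomorphic bisectional curvature is nonnegative everywhere and positive at some point $o$. Then
\[
        \int_X\Ric_\omega^n<\infty .
\]
In particular, this holds if the sectional curvature or the bisectional curvature is positive.
\end{theorem}

Theorem \ref{thm:main} contains both cases of \cite[Theorem 1.1]{DPS2}, as well as \cite[Theorem 1.1]{DPS3}. The bound we obtain depends only on the metric in a neighbourhood of $o$. As in those papers, there are two immediate consequences.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $\pi_1(X)$ is finite. If the sectional curvature is positive and bounded, then $X$ is biholomorphic to a quasiprojective variety.
\end{corollary}

The first assertion follows by applying the theorem to the universal cover, whose Ricci mass is $|\pi_1(X)|$ times the positive Ricci mass of $X$. The second follows from the theorem of Chen--Zhu \cite{CZ2}, which has this conclusion under positive bounded sectional curvature and finite Ricci mass.

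The idea of the proof is as follows. If the Ricci mass were infinite, some $L^2$ holomorphic section $\sigma$ of $K_X^{1-k}$ would vanish at $o$ to an order much larger than $k$. Given a holomorphic section $s$ of $K_X$, the product $\sigma s^{k-1}$ is then a holomorphic function that grows slowly relative to its vanishing order. A sup-convolution turns this function into a psh weight that is uniformly strictly psh near $o$. The $L^2$ estimate with this weight produces a new section of $K_X$, with half the exponential growth rate of $s$. Repeating this step contradicts the fact that $X$ has infinite volume.

Several ingredients come from earlier work. Weighted $L^2$ sections of $K_X$ were used to control the Ricci form by Chen--Zhu \cite{CZ1}, and they are central to \cite{DPS1,DPS2}. Bounding dimensions by vanishing orders is the Poincar\'e--Siegel argument, used under positive curvature by Mok \cite{Mok} and Ni \cite{Ni}. Lemma \ref{lem:count} is a standard peak section estimate (cf.\ \cite{NTs,Tian}). Lemma \ref{lem:weight} combines Frankel's second variation argument \cite{Fr} with support functions as in Wu \cite{Wu}. It is related to Demailly's regularisation \cite{Dem94}, where Lelong numbers multiply the curvature of the tangent bundle in the Hessian estimate. What we believe to be new is the growth-halving inequality \eqref{eq:halving} and the multiplicity estimate, Lemma \ref{lem:mult}, that it yields.

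\section{Preliminaries and background}\label{sec:prelim}

From now on $(X,\omega)$ and $o$ are as in Theorem \ref{thm:main}, so that $\Ric_\omega\ge0$. We write $r=d(o,\cdot)$, and we integrate functions against $\omega^n/n!$. Powers of $K_X$ carry the metrics induced by $\omega$; the curvature of $K_X^{-1}$ is $\Ric_\omega$. For real tangent vectors $v,w$, the bisectional curvature is
\[
        \BK(v,w)=\Rm(v,w,w,v)+\Rm(Jv,w,w,Jv).
\]
Since $\omega$ is K\"ahler, every smooth real function $h$ satisfies
\begin{equation}\label{eq:levi}
        \nabla^2h(v,v)+\nabla^2h(Jv,Jv)=2\,(\ddc h)(v,Jv).
\end{equation}

The proof relies on four classical results. The first two need only $\Ric_\omega\geq 0$, and the third is the basic property of Busemann functions under our curvature hypothesis.

\begin{proposition}\label{prop:classical}
\leavevmode
\begin{enumerate}
\item \textup{(Calabi, Yau \cite{Yau76})} $X$ has infinite volume.
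\item \textup{(Li--Schoen \cite[Theorem 2.1]{LS})} If $h\ge0$ is smooth and subharmonic on $X$ and $0<p\le1$, then for all $x\in X$ and $R>0$,
\begin{equation}\label{eq:mean}
        h(x)^p\le\frac{C(n,p)}{\Vol B(x,R)}\int_{B(x,R)}h^p .
\end{equation}
\item \textup{(Wu \cite{Wu})} There is a continuous psh function $b\le r$ on $X$ such that $\ddc b\ge c_0\,\omega$ near $o$ for some $c_0>0$.
\end{enumerate}
\end{proposition}

The fourth is the $L^2$ estimate for $\bar\partial$ on a complete K\"ahler manifold.

\begin{proposition}[{H\"ormander, Demailly \cite[Th\'eor\`eme 5.1]{Dem82}}]\label{prop:dbar}
Let $L$ be a holomorphic line bundle on $X$ with a possibly singular Hermitian metric, whose curvature current is $\ge0$ on $X$ and $\ge\omega$ on an open set $U$. For every $\bar\partial$-closed, square-integrable, $L$-valued $(n,1)$-form $\beta$ supported in $U$, there is a section $w$ of $K_X\otimes L$ with $\bar\partial w=\beta$ and $\int_X|w|^2\le\int_X|\beta|^2$.
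\end{proposition}

We use it in the following familiar form. By a coordinate ball we mean a set $\{|z|<\rho\}$, $\rho\le1$, that is relatively compact in a holomorphic chart.

\begin{lemma}\label{lem:extension}
Let $U$ be a coordinate ball centred at $x$, and let $\chi\in C_c^\infty(U,[0,1])$ equal $1$ near $x$. There is a constant $A>0$, depending only on $U$, $\chi$ and $\omega|_U$, with the following property. Let $L$ be a holomorphic line bundle with a continuous metric whose curvature is $\ge0$ on $X$ and $\ge A\omega$ on $U$. Then for every $s_0\in H^0(U,K_X\otimes L)$ there is $s\in H^0(X,K_X\otimes L)$ with
\[
        s(x)=s_0(x),\qquad \int_X|s-\chi s_0|^2\le A\int_{\supp d\chi}|s_0|^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta=n\chi\log|z|^2\le0$, extended by zero. Choose $A$ so that $\ddc\eta\ge(1-A)\omega$ and $|\bar\partial\chi|^2\e^{-\eta}\le A$. Proposition \ref{prop:dbar}, with the metric of $L$ multiplied by $\e^{-\eta}$, gives $w$ such that
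\[
        \bar\partial w=\bar\partial(\chi s_0),\qquad
        \int_X|w|^2\le\int_X|w|^2\e^{-\eta}\le A\int_{\supp d\chi}|s_0|^2 .
\]
Near $x$, the section $w$ is holomorphic and $\e^{-\eta}=|z|^{-2n}$ is not integrable. Hence $w(x)=0$, and we take $s=\chi s_0-w$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $k\ge1$, let $\cH_k$ be the Hilbert space of $L^2$ holomorphic sections of $K_X^{1-k}=K_X\otimes K_X^{-k}$. We estimate its dimension from below and from above.

\begin{lemma}\label{lem:count}
We have
\[
        \int_X\Ric_\omega^n\le(2\pi)^n\,n!\,\liminf_{k\to\infty}k^{-n}\dim\cH_k .
\]
\end{lemma}

\begin{proof}
Put $B_k=\sum_i|\sigma_i|^2$, where $(\sigma_i)$ is an orthonormal basis of $\cH_k$. Then $\int_XB_k=\dim\cH_k$, and $|\sigma|^2\le B_k\int_X|\sigma|^2$ for all $\sigma\in\cH_k$.

Fix a point $x$ at which the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Ric_\omega$ are all positive. Choose coordinates $z$ centred at $x$ and a local holomorphic frame $\xi$ of $K_X^{-1}$ such that
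\[
        \omega(x)=\sqrt{-1}\sum_j dz_j\wedge d\bar z_j,\qquad
        \log|\xi|^2=-\sum_j\lambda_j|z_j|^2+O(|z|^3).
\]
On a small coordinate ball $U$ we have $\Ric_\omega\ge\varepsilon\omega$ and $|\xi|^2\le\e^{-\varepsilon|z|^2}$ for some $\varepsilon>0$. For large $k$, Lemma \ref{lem:extension} therefore applies to $L=K_X^{-k}$ and $s_0=\xi^{k-1}$. It gives $\sigma\in\cH_k$ with $|\sigma(x)|=1$ such that $\int_X|\sigma-\chi s_0|^2$ is exponentially small in $k$. Rescaling $z$ by $\sqrt k$ and using dominated convergence, we get
\[
        \int_X|\chi s_0|^2=(1+o(1))\prod_j\frac{2\pi}{k\lambda_j}.
\]
Thus $\liminf_k k^{-n}B_k(x)\ge(2\pi)^{-n}\lambda_1\cdots\lambda_n$. This inequality is trivial at points where some $\lambda_j$ vanishes. Since $\Ric_\omega^n=\lambda_1\cdots\lambda_n\,\omega^n$, Fatou's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mult}
There is an integer $m$, depending only on the metric near $o$, such that for every $k\geq 1$, every non-zero $\sigma\in\cH_k$ vanishes at $o$ to order less than $mk$.
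\end{lemma}

Granting Lemma \ref{lem:mult}, an element of $\cH_k$ is determined by its Taylor coefficients of order less than $mk$ at $o$. Hence $\dim\cH_k\le\binom{mk+n-1}{n}$, and Lemma \ref{lem:count} gives
\[
        \int_X\Ric_\omega^n\le(2\pi m)^n ,
\]
which proves Theorem \ref{thm:main}.

To prove Lemma \ref{lem:mult} we need to make weights out of holomorphic functions. The point of the next lemma is that $U$ and $c$ do not depend on $f$ or $N$.

\begin{lemma}\label{lem:weight}
There are a coordinate ball $U$ centred at $o$ and a constant $c>0$, depending only on the metric near $o$, with the following property. Let $f$ be a holomorphic function on $X$ that vanishes to order $N\ge1$ at $o$, and suppose that
\[
        u:=\frac1N\log|f|^2\le a_0+a_1r
\]
for some constants $a_0\in\mathbb R$ and $a_1\ge0$. Then
\[
        \psi(x):=\sup_{y\in X}\bigl\{u(y)-d(x,y)^2\bigr\}
\]
is continuous and psh on $X$, $\psi\le a_0+a_1r+a_1^2/4$ on $X$, and $\ddc\psi\ge c\,\omega$ on $U$.
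\end{lemma}

\begin{proof}
The upper bound follows from
\[
        u(y)-d(x,y)^2\le a_0+a_1r(x)+a_1d(x,y)-d(x,y)^2 .
\]
This inequality also shows that, for $x$ in a compact set, the supremum is attained with $y$ in a fixed compact set. So $\psi$ is locally Lipschitz.

Fix $x$ and a maximising point $y$. Then $f(y)\ne0$, so $u$ is pluriharmonic near $y$. Let $\gamma:[0,1]\to X$ be a minimising geodesic from $x$ to $y$. For $v\in T_xX$, let $v_t$ be its parallel transport along $\gamma$, and let $\gamma_v(t)=\exp_{\gamma(t)}v_t$. Define a smooth function $h$ near $x$ by
\[
        h(\exp_xv)=u(\exp_yv_1)-\int_0^1|\gamma_v'(t)|^2\,dt .
\]
The curve $\gamma_v$ joins $\exp_xv$ to $\exp_yv_1$, so $h\le\psi$, with equality at $x$. The field $v_t$ is parallel and the curves $\varepsilon\mapsto\gamma_{\varepsilon v}(t)$ are geodesics. The second variation formula for energy therefore has only a curvature term, and
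\[
        \nabla^2h(v,v)=\nabla^2u(v_1,v_1)+2\int_0^1\Rm(v_t,\gamma',\gamma',v_t)\,dt .
\]
Add the same identity for $Jv$. Since $J$ is parallel and $u$ is pluriharmonic near $y$, \eqref{eq:levi} gives
\begin{equation}\label{eq:secondvar}
        (\ddc h)(v,Jv)=\int_0^1\BK(v_t,\gamma')\,dt\ge0 .
\end{equation}

Next we improve \eqref{eq:secondvar} for $x$ near $o$. Fix a coordinate ball $W=\{|z|<1\}$ centred at $o$, of diameter less than $1$, on which $\BK(v,w)\ge\kappa|v|^2|w|^2$ for some $\kappa>0$. Choose $\delta>0$ with $B(o,2\delta)\subset\{|z|<1/2\}$, and a coordinate ball $U\subset B(o,\delta)$ centred at $o$. Put $M=\sup_Wu$. The Schwarz lemma gives $u\le M+\log|z|^2$ on $W$. Hence
\[
        u\le M-\log4<M-1\quad\text{on }B(o,2\delta),
        \qquad\text{whereas}\qquad \psi\ge M-1\quad\text{on }W .
\]
So if $x\in U$, then $y\notin B(o,2\delta)$, and $\ell:=d(x,y)\ge\delta$. As $\gamma$ has speed $\ell$ and stays in $W$ for $t\le\delta/\ell$, the integral in \eqref{eq:secondvar} is at least $\kappa\delta\ell|v|^2\ge c|v|^2$, where $c:=\kappa\delta^2$.

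Finally, a continuous function that is touched from below at each point by a smooth function with nonnegative Levi form at that point is psh. Indeed, on a holomorphic disc with parameter $\zeta$, adding $\varepsilon|\zeta|^2$ and subtracting any harmonic function leaves a function with no interior maximum. We apply this to $\psi$ on $X$, and to $\psi$ minus $c$ times a local K\"ahler potential on $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
Take $U$ and $c$ from Lemma \ref{lem:weight}, and the constant $A$ of Lemma \ref{lem:extension} for $U$ and a fixed cutoff. Put $q=A/c$, and let $m\ge4q$ be an integer. For $\tau>0$ define
\[
        I(\tau)=\inf\Bigl\{\int_X|s|^2\e^{-\tau r}\ :\ s\in H^0(X,K_X),\ |s(o)|=1\Bigr\}\in[0,\infty].
\]
Let $b$ be as in Proposition \ref{prop:classical}. Applying Lemma \ref{lem:extension}, on a small ball about $o$, to the trivial bundle with metric $\e^{-\tau_0b}$ shows that $I(\tau_0)<\infty$ for some large $\tau_0$. On the other hand, $\log|s|^2$ is psh because $\Ric_\omega\ge0$, so $|s|^2$ is subharmonic. By \eqref{eq:mean} on $B(o,1/\tau)$,
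\begin{equation}\label{eq:blowup}
        I(\tau)\ge\frac{\Vol B(o,1/\tau)}{\e\,C(n,1)}\longrightarrow\infty
        \qquad\text{as }\tau\to0 .
\end{equation}

Suppose that $\sigma\in\cH_k$ has $L^2$ norm $1$ and vanishes at $o$ to order $N\ge mk$. We claim that
\begin{equation}\label{eq:halving}
        I(\tau/2)\le C\bigl(1+I(\tau)\bigr)^{1/4}
        \qquad\text{whenever }\tau\le\tau_0\text{ and }I(\tau)<\infty .
\end{equation}
Here and below, $C\ge1$ denotes a constant that may depend on $X$, $k$, $\sigma$ and $\tau_0$, but not on $\tau$ or on the section $s$ chosen next.

Let $s\in H^0(X,K_X)$ satisfy $|s(o)|=1$ and $E:=\int_X|s|^2\e^{-\tau r}<\infty$. Then $f=\sigma s^{k-1}$ is a holomorphic function vanishing to order $N$ at $o$, and
\[
        |f|^{2/k}\le|\sigma|^2+|s|^2 .
\]
Apply \eqref{eq:mean} with $h=|f|^2$ and $p=1/k$ on the ball $B(x,r(x)+1)$, which contains $B(o,1)$ and lies in $B(o,2r(x)+1)$. This gives
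\[
        |f(x)|^{2/k}\le C(1+E)\,\e^{2\tau r(x)} .
\]
Since $k/N\le1/m$, the function $u=\frac1N\log|f|^2$ satisfies
\[
        u\le\frac1m\bigl(\log(1+E)+2\tau r\bigr)+C .
\]
Let $\psi$ be the weight given by Lemma \ref{lem:weight}. By the choice of $q$ and $m$,
\begin{equation}\label{eq:psi}
        q\psi\le\frac14\log(1+E)+\frac\tau2\,r+C\quad\text{on }X,
        \qquad \ddc(q\psi)\ge A\omega\quad\text{on }U .
\end{equation}
Because $|s(o)|=1$, the leading Taylor term of $f$ at $o$ is independent of $s$, up to a factor of modulus one. Cauchy's estimates then give $\sup_Uu\ge-C$, and so $\psi\ge-C$ on $U$ by the definition of $\psi$.

Now apply Lemma \ref{lem:extension} to the trivial bundle with metric $\e^{-q\psi}$, and to a fixed $s_0\in H^0(U,K_X)$ with $|s_0(o)|=1$. By the lower bound on $\psi$, we obtain $\tilde s\in H^0(X,K_X)$ with $|\tilde s(o)|=1$ and $\int_X|\tilde s|^2\e^{-q\psi}\le C$. Together with \eqref{eq:psi}, this gives
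\[
        I(\tau/2)\le\int_X|\tilde s|^2\e^{-\tau r/2}\le C(1+E)^{1/4} .
\]
Taking the infimum over $s$ proves \eqref{eq:halving}.

By \eqref{eq:halving} and induction, the numbers $I_j=I(2^{-j}\tau_0)$ are finite and satisfy $I_j\le I_{j+1}\le C(1+I_j)^{1/4}$. They are therefore bounded, which contradicts \eqref{eq:blowup}.
\end{proof}

\end{document}
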